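\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\hf}{\tfrac12}

\title[Local rules for walks ending on an axis]{Short bijections for Weyl chamber walks ending on an axis, using interlacing and binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Courtiel, Fusy, Lepoutre and Mishna showed bijectively that octant walks of even length ending on the $x$-axis correspond to quadrant excursions, both for simple and for hesitating steps. Their proofs rely on Robinson--Schensted bijections for arc diagrams, on a bijection for shuffles of parenthesis words, and on a symmetry of non-crossing Dyck paths. We give short proofs that use no outside result. One walker follows another by a reversible one-step rule that keeps their coordinates interlaced. A second rule of this kind settles the hesitating case, and four reversible moves on a binary tree settle the simple case. The first rule works in every dimension and also gives their bijection between Weyl chambers of types C and D.
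\end{abstract}

\maketitle

\section{Introduction}

Consider a Dyck path that is allowed to pause whenever it is at height $0$. If every pause is replaced by an up-step, the result is a nonnegative path with a free endpoint. If instead the path is raised by $\hf$, and every pause is read as a jump across the axis into the mirror image, the result is an unconfined path with a prescribed endpoint. Both operations are bijective, so a condition on the domain has been exchanged for a condition on the endpoint.

Courtiel, Fusy, Lepoutre and Mishna~\cite{CFLM} found such exchanges between the \emph{octant} $\{x\ge y\ge0\}$ and the \emph{quadrant} $\{x\geq 0,\ y\ge0\}$. This paper gives shorter proofs of their theorems. In the first operation above, the new path follows the old one step by step while staying above it. We do the same in higher dimension, replacing ``above'' by \emph{interlacing}. Bijectivity then has to be checked for a single step only.

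Walks start at the origin unless stated otherwise. An \emph{excursion} ends at the origin, and an \emph{axis-walk} ends on the first coordinate axis.

\subsection{The bijection for simple walks}
A walk is \emph{simple} if its steps are among the vectors $\pm e_i$. In the plane we write $E=e_1$, $N=e_2$, $W=-e_1$ and $S=-e_2$.

\begin{theorem}[{\cite[Theorem 1]{CFLM}}]\label{thm:simple}
For every $n\ge0$, the simple axis-walks of length $2n$ in the octant are in explicit bijection with the simple excursions of length $2n$ in the quadrant.
\end{theorem}

The proof in~\cite{CFLM} passes through pairs of Dyck paths, whose number was known to count these axis-walks~\cite{GB}. It reaches them by two applications of the correspondence between walks and arc diagrams~\cite{CDDSY,BCFMM}, together with an analysis of where open arcs can be inserted. It then quotes the bijection of Cori, Dulucq and Viennot~\cite{CDV}, or of Bernardi~\cite{Ber}, to get to the quadrant.

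We keep the intermediate families and replace both of these ingredients. Lemma~\ref{lem:interlace} does the work of the arc diagrams, and Proposition~\ref{prop:trees} proves the quoted result directly. The moves used there are modelled on the recursive construction of~\cite{CDV} (see also~\cite[Section 4]{Ber}). What we contribute at that point is a formulation in which each move is visibly reversible; we do not claim that the resulting map is new. Since Lemma~\ref{lem:interlace} holds in any dimension, we also obtain \cite[Theorem 20]{CFLM}, on chambers of type D, in Section~\ref{sec:D}.

\subsection{The bijection for hesitating walks}
A \emph{hesitating} walk of length $2n$ is a sequence of $n$ pairs of steps $(s,s')$, with $s\in\{E,N,\zero\}$, $s'\in\{W,S,\zero\}$ and $(s,s')\ne(\zero,\zero)$. It must lie in its domain after each of the $2n$ steps.

\begin{theorem}[{\cite[Theorem 3]{CFLM}}]\label{thm:hes}
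For every $n\ge0$, the hesitating axis-walks of length $2n$ in the octant are in explicit bijection with the hesitating excursions of length $2n$ in the quadrant.
\end{theorem}

Both families are counted by Baxter numbers~\cite{XZ,BCFMM}. The proof in~\cite{CFLM} uses arc diagrams, a reflection in the diagonal, and an involution on non-crossing pairs of Dyck paths, obtained either from~\cite{ER} or from Schnyder woods. Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ} later gave a non-bijective explanation by branching from $G_2$ to $SL(3)$. Our bijection composes two one-step rules, and reads the excursion once from left to right.

The tools we use have classical origins. Iterating a bijective commutation relation is the principle of Fomin's growth diagrams~\cite{Fom}, and step-by-step bijections for other walk models appear in~\cite{CEM}. On increasing steps, our rules are Schensted's row insertion written for interlacing arrays (see~\cite[Section 7]{BP}), modified at the wall in the case of Lemma~\ref{lem:interlace}. The lazy excursions defined below are the weighted excursions of~\cite{CFLM}. They also occur in~\cite{EFHH}, where they are matched with Young tableaux of bounded height, so Proposition~\ref{prop:lazy} can be reached less directly by combining~\cite{EFHH} with~\cite{BCFMM,Kra}. None of these results is assumed in what follows.

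\section{Interlacing walks}\label{sec:interlace}

We work with sets of \emph{arrows}, each arrow having a source and a target. For two such sets, $A+B$ is their disjoint union, and $AB$ is the set of concatenations of an arrow of $A$ with an arrow of $B$ that starts where the first one ends. Thus $A^n$ is the set of walks made of $n$ arrows of $A$. We write $A\cong B$ when we have an explicit bijection that preserves sources and targets. Such bijections can be added and concatenated. In particular,
\begin{equation}\label{eq:slide}
\text{if}\quad AR\cong RB,\qquad\text{then}\quad A^nR\cong A^{n-1}RB\cong\cdots\cong RB^n .
\end{equation}
One may picture an arrow of $R$ as a link between two walkers, which is moved along their walks one step at a time.

Fix $k\ge1$, and let
\[W_C(k)=\{\lambda\in\mathbb Z^k:\ \lambda_1\ge\dots\ge\lambda_k\ge0\},\]
so that $W_C(2)$ is the octant. We say that $\mu$ \emph{interlaces} $\lambda$, and write $\mu\prec\lambda$, if
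\[\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\dots\ge\lambda_k\ge\mu_k\ge0 .\]
For integer points, these inequalities already force $\lambda$ and $\mu$ to lie in $W_C(k)$. We use four sets of arrows between points of $W_C(k)$:
\begin{itemize}
\item $U$ consists of the steps $\lambda\to\lambda+e_i$, and $D$ of the steps $\lambda\to\lambda-e_i$;
\item $Z$ has one \emph{pause} $\lambda\to\lambda$ at each point with $\lambda_k=0$;
\item $R$ has one arrow $\lambda\to\mu$ whenever $\mu\prec\lambda$.
\end{itemize}
A walk with steps in $U+D+Z$ is called \emph{lazy}.

\begin{lemma}\label{lem:interlace}
We have $UR\cong R(U+Z)$ and $DR\cong RD$.
\end{lemma}

\begin{proof}
Fix a source $\lambda$ and a target $\nu$ in $W_C(k)$, and put $\lambda_{k+1}=0$. The relation $\nu\prec\lambda$ consists of the inequalities
\[(a_i)\quad \lambda_i\ge\nu_i,\qquad\qquad (b_i)\quad \nu_i\ge\lambda_{i+1}\qquad\qquad(1\le i\le k).\]
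An arrow from $\lambda$ to $\nu$ is determined by its middle point. On the left-hand sides this is a point $\lambda'$, which is \emph{admissible} if $\nu\prec\lambda'$. On the right-hand sides it is a point $\mu$, which is \emph{admissible} if $\mu\prec\lambda$. We have to match the admissible points.

For the first relation, the candidates are $\lambda'=\lambda+e_i$ on the left. On the right they are $\mu=\nu-e_i$, and also $\mu=\nu$ if $\nu_k=0$.
\begin{itemize}
\item Suppose $\nu\prec\lambda$. For $i<k$, each of $\lambda+e_{i+1}$ and $\nu-e_i$ is admissible exactly when $(b_i)$ is strict, and we match them. One admissible point remains on each side, and we match these too: $\lambda+e_1$ on the left, and on the right $\nu-e_k$ or $\nu$, according as $\nu_k>0$ or $\nu_k=0$.
\item Suppose $\nu\not\prec\lambda$. Nothing is admissible unless the only failing inequality is some $(a_i)$, with $\nu_i=\lambda_i+1$. In that case only $\lambda+e_i$ and $\nu-e_i$ repair it, and we match them. Both are admissible, because $\lambda_i+1=\nu_i\le\nu_{i-1}$ (if $i>1$) and $\nu_i-1=\lambda_i\ge\lambda_{i+1}$.
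\end{itemize}

For the second relation, the candidates are $\lambda'=\lambda-e_i$ and $\mu=\nu+e_i$.
\begin{itemize}
\item Suppose $\nu\prec\lambda$. Each of $\lambda-e_i$ and $\nu+e_i$ is admissible exactly when $(a_i)$ is strict, and we match them.
\item Suppose $\nu\not\prec\lambda$. Nothing is admissible unless the only failing inequality is some $(b_i)$, with $\lambda_{i+1}=\nu_i+1$ and hence $i<k$. In that case only $\lambda-e_{i+1}$ and $\nu+e_i$ repair it, and we match them. Both are admissible, because $\lambda_{i+1}-1=\nu_i\ge\nu_{i+1}$ and $\nu_i+1=\lambda_{i+1}\le\lambda_i$.\qedhere
\end{itemize}
\end{proof}

Read from right to left, these bijections tell a simple walker at $\lambda$ how to follow a lazy walker at $\mu\prec\lambda$. The tests in the table are made before the step.
\begin{center}
\begin{tabular}{ll}
\toprule
step of $\mu$ & step of $\lambda$\\
\midrule
$+e_i$ & $+e_i$ if $\mu_i=\lambda_i$, and otherwise $+e_{i+1}$ (read as $+e_1$ when $i=k$)\\
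$-e_i$ & $-e_{i+1}$ if $\mu_i=\lambda_{i+1}$, and otherwise $-e_i$\\
pause & $+e_1$\\
\bottomrule
\end{tabular}
\end{center}
The axis enters through the following observation:
\begin{equation}\label{eq:ends}
\mu\prec\zero\iff\mu=\zero,\qquad\qquad \zero\prec\lambda\iff\lambda=me_1\text{ for some }m\ge0 .
\end{equation}

\begin{proposition}\label{prop:lazy}
In $W_C(k)$, the simple walks of length $n$ ending at $me_1$ are in explicit bijection with the lazy excursions of length $n$ having $m$ pauses.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:interlace} and~\eqref{eq:slide} give $(U+D)^nR\cong R(U+D+Z)^n$. By~\eqref{eq:ends}, the arrows from $\zero$ to $\zero$ are the simple axis-walks on the left, and the lazy excursions on the right. The number $d$ of steps in $D$ is preserved. The axis-walk ends at $(n-2d)e_1$, and the excursion has $n-2d$ pauses.
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}: Simple Walks and Binary Trees}\label{sec:simple}

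We connect each of the two families to pairs of Dyck paths of lengths $2n$ and $2n+2$.

\subsection{From axis-walks to pairs of Dyck paths}
This short step is the unfolding of \cite[Lemma 9]{CFLM}. Let
\[W_D(k)=\{x\in(\mathbb Z+\hf)^k:\ x_1\ge\dots\ge x_{k-1}\ge|x_k|\}.\]

\begin{lemma}\label{lem:unfold}
The lazy excursions of length $n$ in $W_C(k)$ are in explicit bijection with the simple walks of length $n$ in $W_D(k)$ from $(\hf,\dots,\hf,\hf)$ to $(\hf,\dots,\hf,\frac{(-1)^n}2)$. Pauses correspond to steps that change the sign of $x_k$.
\end{lemma}

\begin{proof}
Fold $W_D(k)$ onto $W_C(k)$ by $\pi(x)=(x_1-\hf,\dots,x_{k-1}-\hf,|x_k|-\hf)$. This maps the simple steps leaving $x$ in $W_D(k)$ bijectively onto the lazy steps leaving $\pi(x)$. The step that changes the sign of $x_k$, which exists exactly when $|x_k|=\hf$, goes to the pause. Hence every lazy walk lifts uniquely to a walk starting at $(\hf,\dots,\hf)$, and it is an excursion exactly when its lift ends at $(\hf,\dots,\hf,\pm\hf)$. The sign is $(-1)^n$, because the coordinate sum changes by $\pm1$ at each step.
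\end{proof}

Take $k=2$ and length $2n$, and use the coordinates $x_1+x_2$ and $x_1-x_2$. The four simple steps become $(\pm1,\pm1)$, and the chamber is defined by both coordinates being nonnegative. So a walk as in Lemma~\ref{lem:unfold} is an arbitrary pair of nonnegative $\pm1$ paths of length $2n$, one from $1$ to $1$ and one from $0$ to $0$. The second is a Dyck path. The first, with an up-step added in front and a down-step at the end, is a Dyck path of length $2n+2$. Together with Proposition~\ref{prop:lazy}, this matches the simple axis-walks of length $2n$ in the octant with the pairs of Dyck paths of lengths $2n$ and $2n+2$.

\subsection{From pairs of Dyck paths to quadrant excursions}
A \emph{binary tree} is either a leaf, or a node carrying a left and a right binary tree. Its \emph{size} is its number of nodes, which is one less than its number of leaves. Dyck paths of length $2n$ correspond to binary trees of size $n$ in the usual way. With $u,d$ denoting up- and down-steps, the empty path gives a leaf, and the first-return decomposition $uPdP'$ gives a node carrying the trees of $P$ and $P'$.

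By a \emph{tree on a row} of $j$ objects we mean a binary tree of size $j$. For $j=0$ there is only one. For $j\ge1$, comparing the sizes of the two subtrees shows that it is the same thing as one object of the row, the \emph{pivot}, together with trees on the rows to the left and to the right of the pivot.

\begin{proposition}\label{prop:trees}
The pairs of binary trees of sizes $n$ and $n+1$ are in explicit bijection with the simple excursions of length $2n$ in the quadrant.
\end{proposition}

\begin{proof}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item A binary tree $T$ with some marked leaves, one of which is the \emph{cursor}. The marked leaves before the cursor must be left children, and those after it must be right children.
\item A tree on each \emph{gap}. The gaps are the possibly empty rows of unmarked leaves into which the marked leaves cut the row of all leaves of $T$.
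\end{enumerate}
Its \emph{position} is $(x,y)$, where $x$ and $y$ count the marked leaves after and before the cursor. Its \emph{weight} is the size of $T$ plus the number of unmarked leaves.

At position $(0,0)$ only the cursor is marked. Taking it as a pivot, we see that the cursor and the trees on the two gaps amount to one tree on the row of all leaves. So the configurations of weight $2n$ at $(0,0)$ are exactly the pairs of binary trees of sizes $n$ and $n+1$. It therefore suffices to match, for each point $p$ of the quadrant and each $\ell\ge0$, the configurations of weight $\ell$ at $p$ with the simple quadrant walks of length $\ell$ from $p$ to the origin.

\smallskip\noindent\textbf{The moves.}
If the weight is positive, then $T$ is not a single leaf, so the cursor is a left or a right child. Suppose it is a left child, and look at the gap just to its right.
\begin{itemize}
\item[($N$)] If the gap is nonempty, mark its pivot and make that leaf the cursor. The two new gaps inherit the two subtrees. The old cursor stays marked, which is allowed because it is a left child.
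\item[($W$)] If the gap is empty, delete the cursor and the next leaf, and make their parent the cursor.
\end{itemize}
To justify ($W$), note that the next leaf is the first leaf of the subtree rooted at the cursor's sibling. It is marked, hence a right child. Since the first leaf of a tree of positive size is a left child, this next leaf is the sibling itself.

If the cursor is a right child, we look at the gap just to its left and make the mirror-image move. It is called ($E$) if the gap is nonempty, and ($S$) if it is empty. Every move produces a configuration, lowers the weight by $1$, and changes the position by the step it is named after.

\smallskip\noindent\textbf{Undoing a move.}
Take a configuration at $(x,y)$, and a step $s$ such that $(x,y)-s$ lies in the quadrant. Then exactly one configuration leads to it by the move ($s$).
\begin{itemize}
\item If $s=N$, then $y\ge1$. We must unmark the cursor, use it as the pivot joining its two adjacent gaps, and make the preceding marked leaf the cursor. That leaf is a left child with a nonempty gap to its right, so its move is indeed ($N$).
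\item If $s=W$, we must give the cursor two marked children, with an empty gap between them, and make the left one the cursor. Its move is indeed ($W$).
\end{itemize}
Both operations respect condition (1), and the cases $s=E$ and $s=S$ are their mirror images.

\smallskip\noindent\textbf{Conclusion.}
For $\ell\ge1$, a configuration of weight $\ell$ at $p$ is thus equivalent to a step $s$, with $p+s$ in the quadrant, together with a configuration of weight $\ell-1$ at $p+s$. There is a single configuration of weight $0$, and its position is the origin. By induction on $\ell$, recording the successive moves is the required bijection.
\end{proof}

Composing the bijections of the two subsections proves Theorem~\ref{thm:simple}.

\begin{example}
The axis-walk $ENES$ follows the lazy excursion $\zero E\zero W$, which unfolds to $SENW$ and gives the Dyck paths $uudd$ and $uduudd$. The first gives the tree $T=((l_1\,l_2)\,l_3)$. The second puts the cursor on $l_1$, and makes $l_3$ the pivot of the gap $l_2l_3$. The moves mark $l_3$, mark $l_2$, and then prune $T$ twice. The resulting excursion is $NESW$.
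\end{example}

\section{Proof of Theorem~\ref{thm:hes}: Hesitating Walks and a Third Walker}\label{sec:hes}

We keep the notation of Section~\ref{sec:interlace}, with $k=2$. Let $\widehat U$ be the set of steps $E,N$ in the quadrant, and $\widehat D$ the set of steps $W,S$ in the quadrant. The pairs of steps available to a hesitating walk in the octant and in the quadrant are, respectively,
\[H=U+D+UD\qquad\text{and}\qquad\widehat H=\widehat U+\widehat D+\widehat U\widehat D .\]
The set $ZD$ is a second copy of the $W$-steps on the $x$-axis, and we denote its elements by $W^*$. Finally, let $K$ have one arrow from the octant point $(a,b)$ to each integer point $(x,y)$ such that
\[x+y=a+b\qquad\text{and}\qquad b\le x\le a .\]
These are the points of the segment from $(a,b)$ to $(b,a)$, and they all lie in the quadrant.

\begin{lemma}\label{lem:K}
We have $UK\cong K\widehat U$ and $(D+ZD)K\cong K\widehat D$.
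\end{lemma}

\begin{proof}
Fix a source $(a,b)$ in the octant and a target $(x,y)$ in the quadrant. We may assume $x+y=a+b+1$ for the first relation and $x+y=a+b-1$ for the second, since otherwise there are no arrows. An arrow is determined by the step it uses. The table shows when each one exists, assuming $b\ge1$ in the last two rows.
\begin{center}
\begin{tabular}{lll}
\toprule
$UK$ & $E$: \ $b\le x\le a+1$ & $N$: \ $b+1\le x\le a$\\
$K\widehat U$ & $E$: \ $b+1\le x\le a+1$ & $N$: \ $b\le x\le a$\\
\midrule
$DK$ & $W$: \ $b\le x\le a-1$ & $S$: \ $b-1\le x\le a$\\
$K\widehat D$ & $W$: \ $b-1\le x\le a-1$ & $S$: \ $b\le x\le a$\\
\bottomrule
\end{tabular}
\end{center}
The first two rows offer the same steps unless $x=b$, where they offer only $E$ and only $N$ respectively. The last two rows offer the same steps unless $x=b-1$, where they offer only $S$ and only $W$ respectively. We match equal steps, except in these two cases, where we match the two single arrows.

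There remains the second relation for $b=0$. Here $x+y=a-1$ forces $0\le x\le a-1$. The left side then offers $W$ and $W^*$, and the right side offers $W$ and $S$. We match $W$ with $W$, and $W^*$ with $S$.
\end{proof}

In words, the walker at $(a,b)$ copies the steps of the walker at $(x,y)$, with the following exceptions. When $x=b$, it answers $N$ by $E$ and $W$ by $S$. When $b=0$, it answers $S$ by $W^*$.

\begin{proof}[Proof of Theorem~\ref{thm:hes}]
By Lemma~\ref{lem:interlace},
\[HR\cong R\big((U+Z)+D+(U+Z)D\big)\cong R\,(H+ZD+Z).\]
By Lemma~\ref{lem:K},
\[K\widehat H\cong\big(U+(D+ZD)+U(D+ZD)\big)K\cong(H+ZD+UZD)\,K .\]
An arrow of $UZD$ can only be a step $E$ along the $x$-axis, followed by a pause and by the step $W$ back. There is exactly one at each point of the axis, so $UZD\cong Z$. Hence $H(RK)\cong(RK)\widehat H$, and~\eqref{eq:slide} gives
\[H^n(RK)\cong(RK)\widehat H^{\,n}.\]
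The only arrow of $K$ that starts or ends at the origin is $\zero\to\zero$. So, by~\eqref{eq:ends}, the only arrow of $RK$ starting at $\zero$ ends at $\zero$, and the arrows of $RK$ ending at $\zero$ consist of one arrow from each point of the axis. The arrows from $\zero$ to $\zero$ in the last display are therefore the hesitating axis-walks in the octant on the left, and the hesitating excursions in the quadrant on the right.
\end{proof}

Concretely, one applies the rule of Lemma~\ref{lem:K} to the excursion, rewrites each pair $(E,W^*)$ as $(\text{pause},\zero)$ and each pair $(\zero,W^*)$ as $(\text{pause},W)$, and then applies the rule of Lemma~\ref{lem:interlace}.

\begin{example}
The excursion $(N,S)(E,\zero)(\zero,W)$ is answered by $(E,W^*)(E,\zero)(\zero,W)$. This is rewritten as $(\text{pause},\zero)(E,\zero)(\zero,W)$, which is followed by the axis-walk $(E,\zero)(N,\zero)(\zero,S)$.
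\end{example}

\section{Walks in Weyl chambers of higher dimension}\label{sec:D}

Proposition~\ref{prop:lazy} and Lemma~\ref{lem:unfold} were proved for every $k$. Composing them gives the general exchange between types C and D, together with its statistic.

\begin{theorem}[{\cite[Theorem 20]{CFLM}}]\label{thm:D}
Let $k\ge1$ and $n,m\ge0$. The simple walks of length $n$ in $W_C(k)$ from the origin to $me_1$ are in explicit bijection with the simple walks of length $n$ in $W_D(k)$ from $(\hf,\dots,\hf,\hf)$ to $(\hf,\dots,\hf,\frac{(-1)^n}{2})$ in which $x_k$ changes sign exactly $m$ times.
\end{theorem}

For $k=1$ this is the example that opens the paper. For $k=2$ and length $2n+1$, the coordinates $x_1+x_2$ and $x_1-x_2$ give a nonnegative path from $1$ to $0$ and one from $0$ to $1$. Each extends by one step to a Dyck path of length $2n+2$, so we also recover the odd case of \cite[Theorem 7]{CFLM}.

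\begin{thebibliography}{99}

\bibitem{Ber} O. Bernardi, Bijective counting of tree-rooted maps and shuffles of parenthesis systems, \emph{Electron. J. Combin.} 14 (2007), R9.

\bibitem{BP} A. Borodin and L. Petrov, Nearest neighbor Markov dynamics on Macdonald processes, \emph{Adv. Math.} 300 (2016), 71--155.

\bibitem{BTWZ} A. Bostan, J. Tirrell, B. W. Westbury and Y. Zhang, On some combinatorial sequences associated to invariant theory, arXiv:2110.13753.

\bibitem{BCFMM} S. Burrill, J. Courtiel, \'E. Fusy, S. Melczer and M. Mishna, Tableau sequences, open diagrams, and Baxter families, \emph{European J. Combin.} 58 (2016), 144--165.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{CDV} R. Cori, S. Dulucq and G. Viennot, Shuffle of parenthesis systems and Baxter permutations, \emph{J. Combin. Theory Ser. A} 43 (1986), 1--22.

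\bibitem{CEM} J. Courtiel, A. Elvey Price and I. Marcovici, Bijections between walks inside a triangular domain and Motzkin paths of bounded amplitude, arXiv:2007.08868.

\bibitem{CFLM} J. Courtiel, \'E. Fusy, M. Lepoutre and M. Mishna, Bijections for Weyl chamber walks ending on an axis, using arc diagrams and Schnyder woods, \emph{European J. Combin.} 69 (2018), 126--142; arXiv:1611.04489.

\bibitem{ER} S. Elizalde and M. Rubey, Symmetries of statistics on lattice paths between two boundaries, \emph{Adv. Math.} 287 (2016), 347--388.

\bibitem{EFHH} S.-P. Eu, T.-S. Fu, J. T. Hou and T.-W. Hsu, Standard Young tableaux and colored Motzkin paths, \emph{J. Combin. Theory Ser. A} 120 (2013), 1786--1803.

\bibitem{Fom} S. Fomin, Schensted algorithms for dual graded graphs, \emph{J. Algebraic Combin.} 4 (1995), 5--45.

\bibitem{GB} D. Gouyou-Beauchamps, Chemins sous-diagonaux et tableaux de Young, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 112--125.

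\bibitem{Kra} C. Krattenthaler, Bijections between oscillating tableaux and (semi)standard tableaux via growth diagrams, \emph{J. Combin. Theory Ser. A} 144 (2016), 277--291.

\bibitem{XZ} G. Xin and T. Y. J. Zhang, Enumeration of bilaterally symmetric 3-noncrossing partitions, \emph{Discrete Math.} 309 (2009), 2497--2509.

\end{thebibliography}

\end{document}
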